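# Sharp Localization Bounds for an Electron Gas with Long-Range Hopping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aizenman and Graf showed that the two-point function of a disordered Fermi gas decays as fast as the fractional moments of the Green function. For hopping of size $R^{-\alpha}$, with any $\alpha>d$, we show that its mean square decays with twice the hopping exponent. At high disorder, at extreme energies, or at weak disorder in a gap, the two-point function at distance $R$ exceeds $t$ with probability at most $CR^{-2\alpha}t^{-2}$, uniformly in the temperature. At high disorder there is a matching lower bound. As a consequence, the integral quantum Hall effect in a mobility gap extends to all $\alpha>2$, which includes dipolar hopping.

## 1. Introduction

### *1.a The localization condition*

We consider non-interacting fermions on $\mathbb Z^d$ with one-particle Hamiltonian $H=K+\lambda V$. Fix $\alpha>d$ and set
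$$\kappa(x)=(1+|x|)^{-\alpha},\qquad \|M\|_\alpha=\sup_{x,y}\frac{|M(x,y)|}{\kappa(x-y)} .$$
This norm is submultiplicative up to a constant. The operator $K$ is self-adjoint with $\|K\|_\alpha<\infty$, and may contain magnetic phases and a periodic potential. The $V_x$ are independent, with a common density $r(v)\le r_0/(1+v^2)$.

At Fermi energy $E$ and temperature $T\ge 0$ the two-point function is
$$\rho_T(x,y)=\langle x|\theta_T(H-E)|y\rangle,\qquad \theta_T(u)=(1+e^{u/T})^{-1}.$$
At $T=0$ it is the kernel of the Fermi projection $P$. For short-range hopping, Aizenman and Graf [1] proved that exponential decay of a fractional moment of $G=(H-E-i\eta)^{-1}$ implies exponential decay of $\mathbf E|\rho_T(x,y)|$, uniformly in $T$.

We work in the three regimes for which [1] lists the fractional moment bound as established. They are covered by two conditions, in which $\varepsilon_0=\varepsilon_0(d,\alpha)$ is a small constant:

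- **(I)** $r_0\|K\|_\alpha\le\varepsilon_0\lambda$, with $E$ arbitrary.
- **(II)** $\lambda r_0\|(K-E-i\eta)^{-1}\|_\alpha\le\varepsilon_0$ for all $\eta\ge0$.

Condition (I) is high disorder. For (II), recall Jaffard's theorem [5]: if $\|M\|_\alpha<\infty$ and $M$ is invertible on $\ell^2$, then $\|M^{-1}\|_\alpha<\infty$. Hence (II) holds for small $\lambda$ on any closed set of energies disjoint from the spectrum of $K$. It also holds for any $\lambda$ when $|E|$ is large. If $r>0$ everywhere, $H$ has no spectral gaps.

Fix $s\in(d/\alpha,1)$. Under (I) or (II) one has the bound of Aizenman and Molchanov [2] and Aizenman [3],
$$\mathbf E|G(x,y)|^s\le C\kappa(x-y)^s\qquad(\eta>0).\tag{1.1}$$
Constants may depend on $d,\alpha,\|K\|_\alpha,r_0,\lambda$ and on the order of the moment considered. They do not depend on $E,T,\eta,x,y$. For a given pair $x\ne y$ we write $\kappa=\kappa(x-y)$.

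### *1.b The two-point function and its implications*

From (1.1), the contour method of [1] gives $\mathbf E|\rho_T(x,y)|^p\le C\kappa^s$ for $p\geq1$. To our knowledge this was the best available bound. Our main result is
$$\mathbf P\big(|\rho_T(x,y)|>t\big)\le C\,\frac{\kappa^2}{t^2}\qquad(t>0,\ T\ge0).\tag{1.2}$$
In particular,
$$\mathbf E|\rho_T(x,y)|^p\le C\begin{cases}\kappa^p,&0<p<2,\\ \kappa^2\log\big(2+\frac1{T+\kappa}\big),&p=2,\\ \kappa^2,&p>2.\end{cases}\tag{1.3}$$
At high disorder and $T=0$, all three orders are attained (Theorem 4). In particular $\mathbf E|P(x,y)|$ is of order $\kappa$. So (1.3) is out of reach of arguments that bound the second moment by the first.

The gain in the exponent has the following consequences.

- *Integral quantum Hall effect ($d=2$).* The Hall conductance is quantized and has plateaux for every $\alpha>2$. With the previous bound, the quantization criterion of Bellissard, van Elst and Schulz-Baldes [4] requires $\alpha>4$, and the plateau criterion of [1] requires $\alpha>6$. Neither reaches the dipolar value $\alpha=3$, which occurs in topological band structures such as [6].
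- *Vanishing d.c. conductivity.* The Kubo conductivity, in the form used in [1], vanishes if $2\alpha>d+2$. For $d\ge2$ this covers every $\alpha>d$. The previous bound requires $\alpha>d+2$.
- *Area law.* The mean entanglement entropy of the ground state is at most of surface order, for every $\alpha>d$.

For power-law hopping, spectral and dynamical localization and fractional moment bounds are treated in [2,7,8,9,10,11]. When the Fermi energy lies in a true spectral gap, decay of the two-point function for all $\alpha>d$ is in [12].

**Remark.** The improvement concerns power-law hopping. For exponentially decaying $K$, the bound of [1] is stronger at large distances. Also, our proof uses (I) or (II). We do not show that (1.1) alone implies (1.2).

## 2. Localization Bounds for the Resolvent

The origin of (1.2) can be seen with two sites, whose levels are $E+a$ and $E+b$. To first order in the hopping,
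$$\rho_T(x,y)\approx K(x,y)\,\frac{\theta_T(a)-\theta_T(b)}{a-b}.\tag{2.1}$$
At $T=0$ this exceeds $t$ only if *both* levels lie within about $\kappa/t$ of $E$. This is Mott's picture of resonant pairs [13], applied to power-law hopping by Levitov [14].

The difficulty is that a third site near resonance can make the effective hopping arbitrarily large. Such a site, however, also draws weight away from $x$ and $y$. We show that the amplitude between suitably normalized states stays of order $\kappa$, with moments of all orders.

Let $\eta>0$, and let $g$ be the $2\times2$ block of $G$ on $\{x,y\}$. As in Minami's work [15], the resolvent identity gives
$$g^{-1}=\lambda\begin{pmatrix}V_x&0\\0&V_y\end{pmatrix}-\Sigma=\begin{pmatrix}a&-\Sigma_{xy}\\-\Sigma_{yx}&b\end{pmatrix},$$
where $\Sigma$ does not depend on $V_x,V_y$. Since $g(\operatorname{Im}\Sigma)g^*=\operatorname{Im}g\ge\eta gg^*$, we have $\operatorname{Im}\Sigma\ge\eta$. Put
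$$\Gamma_u=\operatorname{Im}\Sigma_{uu},\qquad I_u=\operatorname{Im}G(u,u)=\eta\|G\delta_u\|^2,\qquad Q=(I_xI_y)^{1/2}.$$
Note that $\|G^*\delta_u\|=\|G\delta_u\|$. With $\Delta=ab-\Sigma_{xy}\Sigma_{yx}$,
$$G(x,y)=\frac{\Sigma_{xy}}{\Delta},\qquad I_x=\frac{(b,\Sigma_{xy})\,(\operatorname{Im}\Sigma)\,(b,\Sigma_{xy})^*}{|\Delta|^2},\tag{2.2}$$
and similarly with $x$ and $y$ exchanged. The *normalized tunneling amplitude* is
$$\tau=\frac{\eta\,\max(|\Sigma_{xy}|,|\Sigma_{yx}|)}{\sqrt{\Gamma_x\Gamma_y}} .$$
It does not depend on $V_x,V_y$.

**Theorem 1.** *Under (I) or (II), for every $q\in[1,\infty)$ and all $\eta>0$,*
$$\mathbf E\,\tau^q\le C\kappa^q.\tag{2.3}$$
*Under (I) this also holds for the restrictions of $H$ to finite sets, with $C$ independent of the set and of $\lambda$.*

The proof, which also rederives (1.1), is in Appendix A.

When $\tau\le\eta/2$, the two sites can be averaged separately. Let $p_0=2-s/8$ and $\Xi=\sqrt{\Gamma_x\Gamma_y}/|ab|$. The next statement is proved in Appendix B.

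**Lemma 1.** *On the event $\mathcal G=\{\tau\le\eta/2\}$,*
$$|G(x,y)|\le\frac{4\tau}{3\eta}\,\Xi,\qquad Q\le4\,\Xi.\tag{2.4}$$
*If (1.1) holds, $p_0\le p\le4$, and the random variable $F$ does not depend on $V_x,V_y$, then*
$$\|F\,\Xi\,1_{\mathcal G}\|_{L^p}\le C\eta^{2/p-1}\|F\|_{L^{2p}}.\tag{2.5}$$

**Theorem 2.** *Under (I) or (II), for $p_0\le p\le4$ and $\eta\ge\kappa$,*
$$\|G(x,y)\|_{L^p}\le C\kappa\,\eta^{2/p-2},\qquad\|Q\|_{L^p}\le C\eta^{2/p-1}.\tag{2.6}$$
*Moreover, $\eta^2\,\mathbf E|G(x,y)|^2\le C\kappa^2$ for all $\eta>0$.*

**Proof.** We display the dependence on $\eta$. By the spectral theorem, $\eta\|G(\eta)\delta_u\|$ is nondecreasing in $\eta$. Together with the resolvent identity this gives, for $\eta\le\eta'$,
$$Q(\eta)\le\frac{\eta'}{\eta}Q(\eta'),\qquad|G(x,y;\eta)|\le|G(x,y;\eta')|+\frac{\eta'}{\eta}Q(\eta').\tag{2.7}$$

Let $\eta\geq\kappa$ and $\eta_j=2^j\eta$. Let $J$ be the least $j\ge0$ with $\tau(\eta_j)\le\eta_j/2$. It does not depend on $V_x,V_y$. By (2.3), $J$ is almost surely finite and
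$$\mathbf P(J=j)\le\mathbf P\big(\tau(\eta_{j-1})>\eta_j/4\big)\le C(\kappa/\eta_j)^{6p}\qquad(j\ge1).$$

The event $J=0$ contributes at most the right sides of (2.6). This follows from Lemma 1 with $F=\tau$ and with $F=1$.

On the event $J=j\ge1$, both $|G(x,y;\eta)|$ and $Q(\eta)$ are at most $C2^j\,\Xi(\eta_j)$, by (2.4) and (2.7). Taking $F=1_{J=j}$ in (2.5), these events together contribute at most
$$C\sum_{j\ge1}2^j\eta_j^{2/p-1}(\kappa/\eta_j)^3\le C\eta^{2/p-1}\,\kappa/\eta .$$
This proves (2.6). The last assertion is the case $p=2$ if $\eta\ge\kappa$. For $\eta<\kappa$ it follows from (2.7) with $\eta'=\kappa$. ∎

## 3. Decay Law for the Two-Point Function

**Theorem 3.** *Under (I) or (II), the bounds (1.2) and (1.3) hold for all $T\ge0$ and $x\ne y$.*

**Proof.** By (1.1) and $|G(x,x)|\ge\langle x|P_{\{E\}}|x\rangle/\eta$, the energy $E$ is almost surely not an eigenvalue. As in [1], we represent the Fermi function through resolvents on the vertical line above $E$:
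$$\theta_T(u)=\frac12-\int_0^\infty\frac{u\,\nu_T(d\eta)}{u^2+\eta^2},\qquad\nu_0=\frac{d\eta}{\pi},\qquad\nu_T=2T\sum_{n>0\text{ odd}}\delta_{n\pi T}.$$
Thus, with $\operatorname{Re}G=(G+G^*)/2$,
$$\rho_T(x,y)=-\int(\operatorname{Re}G)(x,y;\eta)\,\nu_T(d\eta).\tag{3.1}$$
Since $\nu_T((0,h])\le2h/\pi$, every nonincreasing $f\ge0$ satisfies
$$\int f\,d\nu_T\le\frac2\pi\int_0^\infty f\,d\eta.\tag{3.2}$$

Given $h\ge\kappa$, split (3.1) into the contributions $\rho^{(1)},\rho^{(2)},\rho^{(3)}$ of $(0,\kappa]$, $(\kappa,h]$ and $(h,\infty)$. Theorem 2 and (3.2) give
$$\|\rho^{(2)}\|_{L^{p_0}}\le C\kappa h^{2/p_0-1},\qquad\|\rho^{(3)}\|_{L^4}\le C\kappa h^{-1/2}.\tag{3.3}$$

For $\rho^{(1)}$ we use only the resolvent at $\eta=\kappa$. For real $u$,
$$\left|\int_{(0,\kappa]}\Big(\frac u{u^2+\eta^2}-\frac u{u^2+\kappa^2}\Big)\nu_T(d\eta)\right|\le\frac{\kappa^2}{u^2+\kappa^2}\int\frac{|u|\,\nu_T(d\eta)}{u^2+\eta^2}\le\frac12\,\frac{\kappa^2}{u^2+\kappa^2}.$$
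The spectral theorem and the Cauchy–Schwarz inequality then yield
$$|\rho^{(1)}|\le\kappa\,|(\operatorname{Re}G)(x,y;\kappa)|+\tfrac12\kappa\,Q(\kappa).$$
By (2.6), $\|\rho^{(1)}\|_{L^{p_0}}\le C\kappa^{2/p_0}\le C\kappa h^{2/p_0-1}$.

Since $|\rho_T(x,y)|\le1$, we may assume $t\le1$. Choose $h=\kappa/t$. Chebyshev's inequality, applied to $\rho^{(1)}+\rho^{(2)}$ and to $\rho^{(3)}$, gives
$$\mathbf P(|\rho_T(x,y)|>t)\le C(\kappa/t)^{p_0}h^{2-p_0}+C(\kappa/t)^4h^{-2}\le C\kappa^2/t^2 .$$
This is (1.2). Integration over $t$ gives (1.3), except when $p=2$ and $T>\kappa$.

In that case take $h=T$. Then $\rho_T=\rho^{(3)}$, so $\mathbf E|\rho_T(x,y)|^4\le C\kappa^4/T^2$. This suffices if $T\ge1$. If $T<1$, use (1.2) for $t\le\kappa/T$ and the fourth moment for larger $t$. ∎

The law (1.2) cannot be improved.

**Theorem 4.** *For each $c_0>0$ there are $\lambda_1,C_*$, depending only on $d,\alpha,\|K\|_\alpha,r_0,c_0$, with the following property. Let $\lambda\ge\lambda_1$, and suppose that $r(v)\ge r_1>0$ when $|\lambda v-E|\le\|K\|_\alpha+3$. If $x\ne y$ and $|K(x,y)|\ge c_0\kappa$, then*
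$$\mathbf P\Big(|\rho_T(x,y)|\ge\frac{c_0\kappa}{20\,\delta}\Big)\ge\frac{r_1^2\delta^2}{2\lambda^2}\qquad\text{for }C_*\kappa+T\le\delta\le1.\tag{3.4}$$

The proof is in Appendix C. For $T=0$ and distant $x,y$, the choices $\delta=1$ and $\delta=C_*\kappa$ give lower bounds matching (1.3) for $p<2$ and $p>2$. Integration over $\delta$ gives the matching bound for $p=2$, at $T=0$ and at all small $T$.

## 4. Conductivity, Entanglement and Hall Conductance

We assume (I) or (II) throughout this section.

### *4.a Conductivity and entanglement*

The Kubo formula of [1] for the d.c. conductivity is
$$\sigma_{ij}=\lim_{\eta\downarrow0}\frac{\eta^2}\pi\sum_xx_ix_j\,\mathbf E|G(0,x)|^2 .$$
Each term tends to zero, since $\eta^2|G(0,x)|^2\le\eta^s|G(0,x)|^s$. By Theorem 2 the terms are dominated by $C|x|^2\kappa(x)^2$. Hence $\sigma_{ij}=0$ whenever $2\alpha>d+2$.

For the entanglement entropy we follow [16,17]. For a cube $\Lambda$ of side $L$ it is $S_\Lambda=\operatorname{tr}\phi(1_\Lambda P1_\Lambda)$, where $\phi$ is the binary entropy function. Choose $\beta<1$ with $\beta(2\alpha-d)>1$, which is possible since $\alpha>d$. The bound $\phi(u)\le C(u-u^2)^\beta$, concavity and (1.3) give
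$$\mathbf E\,S_\Lambda\le C\sum_{x\in\Lambda}\Big(\sum_{y\notin\Lambda}\mathbf E|P(x,y)|^2\Big)^\beta\le CL^{d-1}.$$

### *4.b Hall plateaux*

Let $d=2$. Suppose that $K$ commutes with the magnetic translations of a uniform field, possibly zero, along a sublattice of finite index. We include in the randomness a uniform shift of $K$ modulo this sublattice. This leaves our bounds unchanged and makes $H$ covariant and ergodic under all of $\mathbb Z^2$.

With $X_j$ the position operators and $\xi_j=X_jP\delta_0$, the Kubo formula for the Hall conductance [1,4] reads
$$\sigma_H=\frac{e^2}h\,2\pi i\;\mathbf E\big(\langle\xi_2,P\xi_1\rangle-\langle\xi_1,P\xi_2\rangle\big).\tag{4.1}$$
We use the following theorem [4, Sect. 4]. If a covariant family of projections over an ergodic probability space satisfies
$$\sum_x|x|^2\,\mathbf E|P(x,0)|^2<\infty,\tag{4.2}$$
then (4.1) is an integer multiple of $e^2/h$.

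**Theorem 5.** *Let $\alpha>2$. On any interval of energies where (II) holds, $\sigma_H$ is a constant integer multiple of $e^2/h$, equal to its value for the clean operator $K$. Under (I), $\sigma_H=0$ at all energies.*

**Proof.** By (1.3),
$$\mathbf E|P(x,0)|^2\le C\kappa(x)^2\log(2+|x|).\tag{4.3}$$
For $\alpha>2$ this implies (4.2), and hence integrality.

Suppose that $P_n\to P$ strongly almost surely, and that (4.3) holds uniformly in $n$. Dominated convergence gives $\mathbf E\|X_j(P_n-P)\delta_0\|^2\to0$, so (4.1) converges. Therefore $\sigma_H$ is constant along any strongly continuous path of covariant projections on which (4.3) is uniform.

Varying $E$ is such a path, because a given energy is almost surely not an eigenvalue. This gives the plateaux. Under (I), letting $E\to-\infty$ gives $\sigma_H=0$.

To identify the value under (II), we use two more paths.

First, condition each $V_x$ on $|V_x|\le L$, and lower $L$ from $\infty$ to $4r_0$. The conditioned densities are at most $2r_0/(1+v^2)$, so (4.3) is uniform; Appendix A allows for this factor 2. Couple the conditioned laws through their quantile functions. Then $V_x$ is almost surely continuous at each $L$. Thus $H$ is continuous in the strong resolvent sense, and $P$ is strongly continuous.

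Second, with $|V_x|\le4r_0$, lower $\lambda$ to zero. For $\varepsilon_0$ small, the Neumann series for $G$ around $G_0=(K-E-i\eta)^{-1}$ converges in $\|\cdot\|_\alpha$, uniformly in $\eta\geq0$. So $E$ stays in a spectral gap and $P$ is norm continuous. By (A.7), the same series gives $|G(x,y)|\le C\kappa/(1+\eta^2)$ for $x\ne y$. Then (3.1) gives $|P(x,y)|\le C\kappa$, uniformly along the path. ∎

Thus every gap of $K$ with nonzero Chern number produces a nonzero plateau at weak disorder. This holds even when the potential is Gaussian and fills the gap completely.

## Appendix A. Moments of the Tunneling Amplitude

We use the self-avoiding path expansion of the resolvent, as in [8,18]. Applied repeatedly to disjoint paths, it plays the role of the van den Berg–Kesten inequality [19]. Jiang and Shi [11] also reduce a long-range operator, by Schur complements, to a resonant set whose size has exponential tails, keeping one site potential free. Their construction is multiscale and proves pure point spectrum. The one below has a single step.

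### *A.1 A finite matrix estimate*

Let $\Lambda\subset\mathbb Z^d$ be finite, and let $B=M+W$ act on $\ell^2(\Lambda)$. We assume:

- $M$ is deterministic, $\operatorname{Im}M$ is strictly positive or strictly negative, and $|M(u,v)|\le m\kappa(u-v)$ for $u\ne v$.
- $W$ is diagonal, with independent real entries whose densities are at most $D$.

All principal submatrices of $B$ are then invertible. For every $\zeta\in\mathbb C$,
$$\mathbf E|W_u+\zeta|^{-s}\le A:=(2D)^s/(1-s).$$
Since $\alpha s>d$, there is $C_1\geq1$ with $\sum_w\kappa(u-w)^s\kappa(w-v)^s\le C_1\kappa(u-v)^s$. We take $\varepsilon_0$ so small that $mD\le2\varepsilon_0$ implies $C_1Am^s\le1/4$.

**Lemma 2.** *If $mD\le2\varepsilon_0$, then*
$$\mathbf E|B^{-1}(u,v)|^s\le A\,\kappa(u-v)^s.\tag{A.1}$$
*For $x\ne y$ there is a random integer $N$, not depending on $W_x,W_y$, such that $\mathbf P(N>n)\le2^{1-n}$ and, for all real $W_x,W_y$,*
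$$|B^{-1}(x,y)|\le k\,\|(B^{-1})^*\delta_x\|\,\|B^{-1}\delta_y\|,\qquad k=2mN^{1+\alpha+2/s}\kappa(x-y).\tag{A.2}$$
*The same bound holds with $x$ and $y$ exchanged.*

**Proof.** *Path expansion.* For $U\subset\Lambda$, let $R_U$ be the inverse of $B$ restricted to $U$. Then $R_U(u,u)=(W_u+\zeta)^{-1}$, where $\zeta$ does not depend on $W_u$. For $v\ne u$,
$$R_U(u,v)=-R_U(u,u)\sum_{w\in U\setminus u}M(u,w)R_{U\setminus u}(w,v).$$
Iteration expresses $R_U(u,v)$ as a sum over self-avoiding paths. Average the $s$-th power of each term over the $W$'s, in the order in which the path visits the sites. Each site gives a factor at most $A$. Summing over paths proves (A.1).

For $S\subset\Lambda$, let $B^S$ be the Schur complement of $B$ onto $S$. Its inverse is the restriction of $B^{-1}$ to $S$. For $u\ne v$ in $S$, the expansion gives
$$B^S(u,v)=M(u,v)+\sum_\gamma w_S(\gamma).$$
The sum runs over $\gamma=(\gamma_0,\dots,\gamma_{l+1})$ with $\gamma_0=u$, $\gamma_{l+1}=v$, $l\ge1$, and distinct $\gamma_1,\dots,\gamma_l\in\Lambda\setminus S$. The weights are
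$$w_S(\gamma)=(-1)^l\prod_{i=0}^lM(\gamma_i,\gamma_{i+1})\prod_{i=1}^lR_{\Lambda\setminus(S\cup\{\gamma_1,\dots,\gamma_{i-1}\})}(\gamma_i,\gamma_i).$$
Let $S_\gamma=S\cup\{\gamma_1,\dots,\gamma_l\}$. If $F\ge0$ depends only on the $W$'s outside $S_\gamma$, the same ordered averaging gives
$$\mathbf E\big(|w_S(\gamma)|^sF\big)\le A^l\prod_{i=0}^l\big(m\kappa(\gamma_i-\gamma_{i+1})\big)^s\;\mathbf EF.\tag{A.3}$$

*Regular sets.* Call $S$ regular if
$$\sum_{u\ne v\in S}\ \sum_{\gamma:u\to v}\frac{|w_S(\gamma)|^s}{(m\kappa(u-v))^s}\le|S|^2.\tag{A.4}$$
This depends only on the $W$'s outside $S$, and $\Lambda$ itself is regular. Let $N$ be the least size of a regular set containing $x$ and $y$.

Fix $n$. Let $\mathcal E(S)$ be the event that no set containing $S$ and of size at most $n$ is regular. It too depends only on the $W$'s outside $S$. We claim that
$$\mathbf P(\mathcal E(S))\le2^{|S|-n-1}.\tag{A.5}$$
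This is trivial for $|S|>n$, and we proceed by downward induction on $|S|$.

If $|S|\le n$ and $\mathcal E(S)$ occurs, then (A.4) fails and every $\mathcal E(S_\gamma)$ occurs. Hence
$$1_{\mathcal E(S)}\le\frac1{|S|^2}\sum_{u\ne v\in S}\ \sum_{\gamma:u\to v}\frac{|w_S(\gamma)|^s}{(m\kappa(u-v))^s}\,1_{\mathcal E(S_\gamma)}.$$
By (A.3) and the induction hypothesis,
$$\mathbf P(\mathcal E(S))\le\sum_{l\ge1}(C_1Am^s)^l\,2^{|S|+l-n-1}\le2^{|S|-n-1}.$$
This proves (A.5). Taking $S=\{x,y\}$ gives $\mathbf P(N>n)\le2^{1-n}$.

*Cutting a regular set.* Let $S\supset\{x,y\}$ be regular and of size $N$. By (A.4),
$$|B^S(u,v)|\le2mN^{2/s}\kappa(u-v)\qquad(u\ne v).\tag{A.6}$$
The distances $|u-x|$, $u\in S$, leave a gap of length at least $|x-y|/N$ in $[0,|x-y|]$. Let $f$ be the indicator of the points of $S$ beyond this gap. Then $f(x)=0$ and $f(y)=1$. Moreover, $f(u)\ne f(v)$ implies $\kappa(u-v)\le N^\alpha\kappa(x-y)$.

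It follows from (A.6) that $\|[B^S,f]\|\le k$. With $X=(B^S)^{-1}$ we have $[X,f]=-X[B^S,f]X$. The $(x,y)$ and $(y,x)$ entries of this identity give (A.2) and its counterpart. ∎

### *A.2 Proof of Theorem 1*

Let $z=E+i\eta$, and fix a finite set $\Lambda\supset\{x,y\}$.

*Case (I).* Let $G$ be the resolvent of $H$ restricted to $\Lambda$. Apply Lemma 2 with $M=K-z$, $W=\lambda V$, $m=\|K\|_\alpha$ and $D=r_0/\lambda$. This gives (1.1), and
$$|G(x,y)|,\ |G(y,x)|\le kQ/\eta .$$
Multiply by $|ab|$ and let $V_x,V_y\to\infty$. By (2.2), we obtain $\tau\le k$. Since $N$ has exponential tails, (2.3) follows.

*Case (II).* Let $G$ be the resolvent of $K+\lambda V1_\Lambda$ on $\ell^2(\mathbb Z^d)$, and let $G_0=(K-z)^{-1}$. Use (II) for bounded $z$ and the Neumann series for large $z$. With $m$ the $\alpha$-norm of the off-diagonal part of $G_0$, this gives
$$\|G_0\|_\alpha\le\frac C{1+|z|},\qquad m\le\frac C{(1+|z|)^2}.\tag{A.7}$$

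Apply Lemma 2 with $M=1_\Lambda G_01_\Lambda$ and $W=(\lambda V)^{-1}$. The density of $W_u$ is at most $D=\lambda r_0$, so $mD\le\varepsilon_0$. The resolvent identity gives
$$B^{-1}=\lambda V-\lambda^2VGV\ \text{ on }\Lambda,\qquad G=G_0-G_0B^{-1}G_0 .$$
The second formula and (A.1) give (1.1). The first gives
$$B^{-1}(x,y)=-\lambda^2V_xV_y\,G(x,y),\qquad B^{-1}\delta_y=\lambda V_y\,(K-z)G\delta_y ,$$
and the corresponding identity for the adjoint. The factors $\lambda V_x$ and $\lambda V_y$ cancel in (A.2), leaving
$$|G(x,y)|,\ |G(y,x)|\le k\,\|K-z\|^2\,Q/\eta .$$
As before, $\tau\le k\|K-z\|^2$. By (A.7), $m\|K-z\|^2\le C$, so (2.3) holds.

In both cases the finite-volume operators converge to $H$ in the strong resolvent sense as $\Lambda\uparrow\mathbb Z^d$. Hence $g$, $\Sigma$ and $\tau$ converge, and Fatou's lemma completes the proof. ∎

## Appendix B. Proof of the Two-Site Lemma

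We have $|a|\ge\Gamma_x$ and $|b|\ge\Gamma_y$. On $\mathcal G$ it follows that
$$\tfrac34|ab|\le|\Delta|\le\tfrac54|ab|,\qquad|\Sigma_{xy}|\sqrt{\Gamma_y}\le\tfrac12|b|\sqrt{\Gamma_x}.$$
Apply the triangle inequality, for the norm defined by $\operatorname{Im}\Sigma$, to (2.2). On $\mathcal G$ this gives
$$\frac4{25}\,\frac{\Gamma_x}{|a|^2}\le I_x\le4\,\frac{\Gamma_x}{|a|^2},\tag{B.1}$$
and likewise for $y$. Together with (2.2), this proves (2.4).

Write $\mathbf E_x$ and $\mathbf E_{xy}$ for the averages over $V_x$ and over $V_x,V_y$. Neither affects $\mathcal G$ or $F$. By the Cauchy–Schwarz inequality, (2.5) follows once we show
$$\mathbf E_{xy}\,\Xi^p\le\eta^{2-p}Z\quad\text{with}\quad\mathbf E(Z^21_{\mathcal G})\le C .$$

For $p\ge2$, boundedness of the density gives
$$\mathbf E_x(\Gamma_x/|a|^2)^{p/2}\le C\Gamma_x^{1-p/2}\le C\eta^{1-p/2}.$$
So $Z$ can be taken constant.

For $p_0\le p<2$, put $L^2=1+|\Sigma_{xx}|^2$ and $Y_x=\Gamma_x/L^2\le1/2$. The density of $u=\lambda V_x$ is at most $C/(1+u^2)$. The region $|u-\Sigma_{xx}|\ge L/4$ contributes at most $CY_x^{p/2}$ to the average. On its complement $1+u^2\ge9L^2/16$, and the contribution is at most $CL^{-2}\Gamma_x^{1-p/2}$. Thus
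$$\mathbf E_x(\Gamma_x/|a|^2)^{p/2}\le CY_x^{1-p/2},$$
and we may take $Z=C(Y_xY_y/\eta^2)^{1-p/2}$.

Now $|a|^2\le(1+\lambda^2V_x^2)L^2$. By (B.1), on $\mathcal G$,
$$Y_x/\eta\le C(1+\lambda^2V_x^2)\,\|G\delta_x\|^2 .$$
We have $\mathbf E|V_x|^s\le C$, and by (1.1), $\mathbf E\|G\delta_x\|^s\le\sum_u\mathbf E|G(u,x)|^s\le C$. Hence $\mathbf E\big((Y_x/\eta)^{s/4}1_{\mathcal G}\big)\le C$, and likewise for $y$. Since $2(2-p)\le s/4$, the Cauchy–Schwarz inequality gives $\mathbf E(Z^21_{\mathcal G})\le C$. ∎

## Appendix C. Proof of the Lower Bound

We prove (3.4) for the restriction of $H$ to any finite $\Lambda\supset\{x,y\}$. As $\Lambda\uparrow\mathbb Z^d$, the two-point function converges almost surely. The bound passes to the limit because the event is given by a closed condition.

Let $R(\eta)$ be the resolvent at $E+i\eta$ of $H$ restricted to $U=\Lambda\setminus\{x,y\}$. Almost surely it exists also at $\eta=0$. Put
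$$\chi_u=1_UK\delta_u,\qquad\omega_{uv}(\eta)=\langle\chi_u,R(\eta)\chi_v\rangle\qquad(u,v\in\{x,y\}).$$
Then $\Sigma_{uv}=(E+i\eta-K)(u,v)+\omega_{uv}(\eta)$.

Fix a small $\varepsilon>0$. Let $\Omega$ be the event that

1. $\|R(0)\chi_u\|^2\le\varepsilon$ and $|\omega_{uu}(0)|\le1$ for $u=x,y$;
2. $|\omega_{xy}(0)|\le\varepsilon\kappa$;
3. $\displaystyle\int\frac{|\omega_{xy}(\eta)|+|\omega_{yx}(\eta)|}{(\delta+\eta)^2}\,\nu_T(d\eta)\le\frac{\varepsilon\kappa}\delta$.

It does not depend on $V_x,V_y$.

*The event $\Omega$ is likely.* In this step constants are independent of $\lambda$. By (A.1), extended to $\eta=0$ by Fatou's lemma,
$$\mathbf E\|R(0)\chi_u\|^s\le C\lambda^{-s},\qquad\mathbf E|\omega_{uv}(\eta)|^s\le C\lambda^{-s}\kappa(u-v)^s .$$
So conditions 1 and 2 hold with probability tending to one as $\lambda\to\infty$.

Let $\Omega_1$ be the event in condition 1. There $\Gamma_u=\eta(1+\|R(\eta)\chi_u\|^2)\le2\eta$, and hence $|\omega_{xy}|\le2\tau+\|K\|_\alpha\kappa$. Theorem 1 gives $\mathbf E(|\omega_{xy}|^21_{\Omega_1})\le C\kappa^2$. Interpolating with the $s$-th moment,
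$$\mathbf E\big(|\omega_{xy}(\eta)|\,1_{\Omega_1}\big)\le C\lambda^{-s/(2-s)}\kappa ,$$
and likewise for $\omega_{yx}$. By (3.2) and Markov's inequality, condition 3 is also likely. Thus $\mathbf P(\Omega)\ge1/2$ for $\lambda\ge\lambda_1$, uniformly in $\Lambda,E,x,y,\delta,T$.

*Placing the two levels.* The numbers $a_0=\lambda V_x-\Sigma_{xx}|_{\eta=0}$ and $b_0=\lambda V_y-\Sigma_{yy}|_{\eta=0}$ are real. Given a configuration in $\Omega$, the conditions
$$a_0\in[\delta,2\delta],\qquad b_0\in[-2\delta,-\delta]$$
hold with conditional probability at least $(r_1\delta/\lambda)^2$. Assume that they hold, and take $C_*=(\|K\|_\alpha+1)/\varepsilon$.

The resolvent identity and condition 1 give $|\omega_{uv}(\eta)-\omega_{uv}(0)|\le\varepsilon\eta$. Therefore, for all $\eta>0$,
$$|a-(a_0-i\eta)|,\ |b-(b_0-i\eta)|\le\varepsilon\eta,\qquad|\Sigma_{xy}|,\ |\Sigma_{yx}|\le\varepsilon(\delta+\eta).$$
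So $\Delta=(a_0-i\eta)(b_0-i\eta)(1+O(\varepsilon))$, and by (2.2),
$$G(x,y;\eta)=\frac{-K(x,y)}{(a_0-i\eta)(b_0-i\eta)}+O\Big(\frac{\varepsilon\kappa+|\omega_{xy}(\eta)|}{(\delta+\eta)^2}\Big).$$
The same holds with $x$ and $y$ exchanged. Inserting this in (3.1) and using condition 3 gives a rigorous form of (2.1):
$$\rho_T(x,y)=K(x,y)\,\frac{\theta_T(a_0)-\theta_T(b_0)}{a_0-b_0}+O(\varepsilon\kappa/\delta).$$
The implied constant depends only on $\|K\|_\alpha$.

Since $\delta\ge T$, the first term has modulus at least $c_0\kappa\tanh(1/2)/(4\delta)\ge c_0\kappa/(10\delta)$. Choosing $\varepsilon$ so that the error is at most $c_0\kappa/(20\delta)$ proves (3.4). ∎
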